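\documentclass{article}
\usepackage[a4paper,total={144mm,237mm},left=33mm,top=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\tp}{\mathrm{tp}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\FC}{\mathrm{FC}}
\newcommand{\PSL}{\mathrm{PSL}_2}
\newcommand{\Ad}{\mathrm{Aut}_{\mathrm{def}}(G)}
\newcommand{\aC}{\widetilde{C}}

\title{On $MS$-measurable groups of rank at most three}
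\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the groups of $SU$-rank at most three definable in $MS$-measurable structures. Those of rank at most two are soluble-by-finite, which settles a problem left open by Elwes, Jaligot, Macpherson and Ryten. The simple ones of rank three are the groups $\PSL(F)$. These statements were known for pseudofinite groups, by arguments from finite group theory. We use instead the principle that non-forking independence gives probabilistic independence in the measure. It yields equations which force every unwanted configuration to have measure zero.
\end{abstract}

\section{Introduction}

This article is about groups definable in $MS$-measurable structures. We show that in $SU$-rank at most three such a group is, up to finite pieces, either soluble or of the form $\PSL(F)$.\\

Macpherson and Steinhorn \cite{MS} introduced $MS$-measurability as an abstraction of the counting estimates for definable sets in finite fields. Each definable set receives a dimension and a positive measure, subject to additivity and Fubini's theorem. These structures are supersimple of finite $SU$-rank, but they need not be pseudofinite \cite{EM}. The expectation, going back to \cite{EM}, is that their infinite simple groups are of Lie type. The first cases are the following, the former being the one studied in \cite{ER,EJMR}.

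\begin{question}\label{q1}
Is every $MS$-measurable group of rank two soluble-by-finite?
\end{question}
\begin{question}\label{q2}
Is every simple $MS$-measurable group of rank three of the form $\PSL(F)$?
\end{question}

In rank one, $MS$-measurable groups are finite-by-abelian-by-finite \cite{MS,ER}. Elwes and Ryten \cite{ER} treated two-dimensional asymptotic classes of finite groups. Elwes, Jaligot, Macpherson and Ryten \cite{EJMR} treated pseudofinite groups of rank two, and obtained partial results without pseudofiniteness. Simple pseudofinite groups are of Lie type by Wilson's theorem \cite{Wilson}, which depends on the classification of finite simple groups. Wagner \cite{WagDim} and Karhum\"aki and Wagner \cite{KW} removed this dependence in dimensions two and three. All of these results in rank two and three rely on the group being a limit of finite groups, and to our knowledge both questions have remained open without that assumption. For Morley rank, the analogous theorems are due to Cherlin \cite{Cherlin} and Fr\'econ \cite{Frecon}.\\

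Our substitute for finite group theory comes from Marimon's proof that certain $\omega$-categorical Hrushovski constructions are not $MS$-measurable \cite{Marimon}. Following Hrushovski, he shows that the measure of an intersection over independent parameters depends only on their separate types. He then computes one measure in two ways, and finds that a non-empty definable set has measure zero. We do the same inside a simple group. The sets which turn out to have measure zero are the conjugacy classes with finite centraliser, and the families of tori which no involution centralises.

\begin{customthm}{\ref{main}}
Let $\Gamma$ be a group definable in an $MS$-measurable structure.
\begin{enumerate}
\item If $SU(\Gamma)\leq 2$, then $\Gamma$ is soluble-by-finite.
\item If $\Gamma$ is infinite, non-abelian and definably simple, and $SU(\Gamma)\leq 3$, then $\Gamma$ is definably isomorphic to $\PSL(F)$ for a definable field $F$ of $SU$-rank one.
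\item If $SU(\Gamma)=3$ and $\Gamma$ is not soluble-by-finite, then the quotient of $\Gamma$ by a finite normal subgroup has such a $\PSL(F)$ as a normal subgroup of finite index.
\end{enumerate}
\end{customthm}

Since $SU$-rank is bounded by the $MS$-dimension, the theorem also holds with dimension in place of rank. The proof is completed in Subsection \ref{recog}.\\

Section \ref{basics} collects definitions and standard tools. In Section \ref{indep} we derive two equations for the measure on a simple group, Theorems \ref{mix} and \ref{sample}. Section \ref{two} deals with rank two.

In Section \ref{thinthree} we show that a simple group of rank three has a subgroup of rank two. The idea of building planes out of commutators is Fr\'econ's \cite{Frecon}, and that of extracting an involutive automorphism from them appears in \cite{PW}. The appeal to Bachmann's theorem follows Nesin \cite{Nesin}. Those arguments use uniqueness of generic types, which fails here. Moreover, involutions are not contradictory in our setting, so we have to build a full projective plane from them.

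Section \ref{class} identifies the group, along the general lines of Cherlin's argument. Some basic lemmas are proved in the Appendix.\\

We assume familiarity with simple theories, including the independence theorem over models, as in \cite{Wagner}. We work in a monster model, with imaginaries, and ``definable'' allows parameters. The letters $M, M_0$ denote small models. We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$, and $K'$ is the derived subgroup of $K$.

\section{Measurable groups}\label{basics}

In Subsection \ref{defs} we recall what we need about $MS$-measurability. Subsection \ref{tools} lists the results on supersimple groups which we quote, and some consequences.

\subsection{Basic definitions}\label{defs}

\begin{definition}
A structure is $\pmb{MS}$\textbf{-measurable} if its non-empty definable sets $Y$ can be assigned pairs $(\mathrm d(Y),\mu(Y))\in\mathbb N\times\mathbb R^{>0}$ so that:
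\begin{enumerate}
\item points receive $(0,1)$;
\item in a definable family only finitely many pairs occur, each on a $\emptyset$-definable set of parameters;
\item a finite disjoint union has the largest dimension of its parts, and its measure is the sum of the measures of the parts of that dimension;
\item if all fibres of a definable surjection $Y\to Z$ receive $(e,m)$, then $Y$ receives $(\mathrm d(Z)+e,\ \mu(Z)m)$.
\end{enumerate}
\end{definition}

We fix such a structure. The assignment extends to imaginaries, $\exists^\infty$ is eliminated, and the theory is supersimple of finite $SU$-rank \cite{MS,EM}. A type forks exactly when its dimension drops \cite[Section 2.2]{Marimon}. Each definable $Y$ carries a probability measure $\nu_Y$, which is positive exactly on the subsets of dimension $\mathrm d(Y)$. By (2), a definable family of pairwise disjoint sets of positive measure is finite. A definable subgroup $K\leq\Gamma$ has finite index if and only if $\nu_\Gamma(K)>0$, and then the index is $1/\nu_\Gamma(K)$.

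We write $\dim$ for $SU$-rank, which is additive, and call it the \textbf{rank}. An element of $Y$ is \textbf{generic} over a set if its rank over that set is $\dim Y$.

\begin{definition}
Two subgroups are \textbf{commensurable} if their intersection has finite index in both. The \textbf{commensurator} of $K$ consists of the $g$ with $K^g$ commensurable with $K$. An element $g$ \textbf{almost centralises} $K$ if $C_K(g)$ has finite index in $K$. The elements of $\Gamma$ which do so form a subgroup $\aC_\Gamma(K)$, and we put $\FC(\Gamma)=\aC_\Gamma(\Gamma)$. We call a definable group \textbf{simple} if it is infinite and non-abelian and has no proper non-trivial definable normal subgroup.
\end{definition}

These subgroups are definable when $K$ and $\Gamma$ are. Almost centralising is \textbf{symmetric}: if a finite index subgroup of $K_1$ almost centralises $K_2$, then a finite index subgroup of $K_2$ almost centralises $K_1$. Indeed, both statements say that the commuting pairs have positive measure in $K_1\times K_2$. A simple group $G$ has no proper definable subgroup of finite index, and $\FC(G)=1$.

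\subsection{Tools from supersimple groups}\label{tools}

\begin{fact}\label{facts}
Let $\Gamma$ be a definable group.
\begin{enumerate}
\item (Schlichting's theorem, \cite[Section 4.2]{Wagner}.) A definable subgroup whose commensurator is $\Gamma$ is commensurable with a definable normal subgroup.
\item (Indecomposability, \cite[Sections 5.4, 5.5]{Wagner}, \cite{EJMR}.) Let $\mathcal Y$ be a family of definable subsets of $\Gamma$. Some finite product of members of $\mathcal Y$ and their inverses contains a definable subgroup $K$ such that each member of $\mathcal Y$ is covered by finitely many cosets of $K$. If $\mathcal Y$ is closed under conjugation, $K$ can be taken normal.
\item (Stabilisers, \cite[Sections 4.4, 4.5, 5.5]{Wagner}.) Let $\Gamma$ act on $Y$, all definably over $M$, and let $p$ be a complete type over $M$ in $Y$. Let $\St(p)$ be the set of $\gamma$ such that $\gamma y\models p$ for some $y\models p$ independent from $\gamma$ over $M$. Then $\St(p)\cdot\St(p)$ is an intersection of $M$-definable subgroups, and its elements of maximal rank over $M$ lie in $\St(p)$. In particular, $\St(p)$ is contained in an $M$-definable subgroup $K$ and contains a generic element of $K$.
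\item (\cite{PSW}.) Definable division rings are commutative.
\end{enumerate}
\end{fact}

The next lemma is essentially known. Parts (1) and (2) come from \cite{MS,ER}, and part (5) is a form of a lemma of Ziegler (cf.\ \cite{BMPW}).

\begin{lemma}[Basic properties]\label{basic}
Let $\Gamma$ be an infinite definable group.
\begin{enumerate}
\item Some non-trivial element of $\Gamma$ has infinite centraliser.
\item $\FC(\Gamma)'$ is finite. If $\dim\Gamma=1$, then $\FC(\Gamma)$ has finite index.
\item One of the following holds: (a) $\FC(\Gamma)$ is infinite; (b) some definable subgroup of finite index has an infinite definable normal subgroup of infinite index; (c) $\FC(\Gamma)$ is finite and $\Gamma/\FC(\Gamma)$ has a simple definable normal subgroup of finite index.
\item If $\Gamma$ is simple, there are $e>0$ and $M_0$ such that $\mathrm d(a/A)=e\dim(a/A)$ whenever $A\supseteq M_0$ and $a$ is definable over $M_0\cup\Gamma$.
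\item If $\Gamma$ is definable over $M$ and $a,b,ab\in\Gamma$ are pairwise independent over $M$, then there is an $M$-definable subgroup $K$ of rank $\dim(b/M)$ such that $Kb$ is $M$-definable.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix \ref{appendix}.
\end{proof}

\begin{notation}
From now on $G$ is a simple group, $M_0$ is as in Lemma \ref{basic}.4, and $\nu=\nu_G$. Ranks and genericity are over $M_0$ unless another base is given. We enlarge $M_0$ freely to contain finitely many fixed parameters. On all the sets we build from $G$, rank is definable, and a subset has positive measure exactly when it has full rank.
\end{notation}

\section{Independence in measure}\label{indep}

In this section we obtain two equations for $\nu$. Both rest on the following fact. It is \cite[Corollary 3.3]{Marimon} with a model named, and it comes from the stability of measure proved in \cite[Proposition 2.25]{Hr}.

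\begin{fact}\label{im}
Let $Y_a$ and $Y'_b$ belong to $M$-definable families of subsets of an $M$-definable set $Y$. If $a$ and $b$ are independent over $M$, then $\nu_Y(Y_a\cap Y'_b)$ depends only on $\tp(a/M)$ and $\tp(b/M)$.
\end{fact}

The first equation is a quantitative form of a result of Pillay, Scanlon and Wagner on products of generic types \cite{PSW}.

\begin{theorem}\label{mix}
Let $S,S'\subseteq G$ be definable over $M\supseteq M_0$, and let $h\in G$ be generic over $M$. Then $\nu(S\cap hS')=\nu(S)\nu(S')$.
\end{theorem}
\begin{proof}
Fix a generic type $p$ of $G$ over $M$, and let $G$ act on itself on the right. If $a,b\models p$ are independent, then $a^{-1}b$ is a generic element of $G$ lying in $\St(p)$. As $G$ has no proper definable subgroup of finite index, Fact \ref{facts}.3 shows that $\St(p)$ contains every generic element. So $h=a^{-1}b$ with $a,b\models p$ independent, and $\nu(S\cap hS')=\nu(aS\cap bS')$. By Fact \ref{im}, this number is the same for all generic $h$. By Fubini, its average is $\nu(S)\nu(S')$.
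\end{proof}

\begin{definition}
We say that $G$ is \textbf{thin} if its proper definable subgroups have rank at most one. A \textbf{torus} of a thin group $G$ is a subgroup $\aC_G(K)$, where $K$ is a definable subgroup of rank one.
\end{definition}

\begin{lemma}\label{tori}
Let $G$ be thin.
\begin{enumerate}
\item Every definable subgroup of rank one is commensurable with a unique torus.
\item If $T$ is a torus, then $\FC(T)=T$, the group $T'$ is finite, and $N_G(T)$ has rank one. Distinct tori intersect trivially.
\item An element $g\neq1$ lies in a torus if and only if $C_G(g)$ is infinite.
\item The union of the conjugates of a torus $T$ has measure $1/[N_G(T):T]$. Tori exist, and they fall into finitely many conjugacy classes.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $T=\aC_G(K)$ depends only on the commensurability class of $K$, and it contains $\FC(K)$. It is proper, by symmetry and $\FC(G)=1$. So it is commensurable with $K$, and $T=\aC_G(T)$. Its normaliser is proper, hence of rank one. If $1\neq g\in T$, then $C_G(g)$ is commensurable with $T$, so $g$ determines $T$. If $g\neq1$ has infinite centraliser, then $g\in\aC_G(C_G(g))$. This gives (1)--(3).

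The fibres of the map $(x,t)\mapsto t^x$ on $G\times(T\setminus\{1\})$ are in definable bijection with $N_G(T)$, which gives the measure in (4). Tori exist by Lemma \ref{basic}.1. They form a definable family by (3), so there are finitely many classes.
\end{proof}

Our second equation says that a generic coset of a subgroup of a torus samples every definable set correctly, although the coset itself has measure zero.

\begin{theorem}\label{sample}
Let $G$ be thin. Let $Z$ be an infinite subgroup of a torus and let $S\subseteq G$, both definable over $M_0$. Suppose that $Z_1$ is a conjugate of $Z$, that $g\in G$, and that $\dim(Z_1,g)=2\dim G-1$. Then
\[\nu_{Z_1g}(S\cap Z_1g)=\nu(S).\]
\end{theorem}
\begin{proof}
Let $f(x,g)=\nu_Z\{z: z^xg\in S\}$. By Fubini, the mean of $f$ on $G^2$ is $\nu(S)$. The mean of $f^2$ is the mean of
\[\nu\big(S\cap (z_1z_2^{-1})^xS\big)\]
over $(z_1,z_2,x)\in Z\times Z\times G$. For a generic triple, $(z_1z_2^{-1})^x$ is a generic element of a generic conjugate of the torus, and it determines that conjugate. So it is generic in $G$. By Theorem \ref{mix}, the mean of $f^2$ is $\nu(S)^2$.

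Thus $f$ has variance zero. It takes finitely many values, each on an $M_0$-definable set, so it equals $\nu(S)$ at every generic pair. Since $N_G(Z)$ has rank one, we can write $Z_1=Z^x$ with $(x,g)$ generic.
\end{proof}

\section{Groups of rank two}\label{two}

Theorem \ref{mix} is already enough for Question \ref{q1}.

\begin{theorem}\label{ranktwo}
There is no simple group of rank at most two. Every definable group of rank at most two is soluble-by-finite.
\end{theorem}
\begin{proof}
Lemma \ref{basic}.2 excludes rank one. Suppose that $G$ is simple of rank two. Then $G$ is thin, and the union of its tori has positive measure. By Theorem \ref{mix}, there are independent generics $g,h$ such that $g$, $h$ and $gh$ all lie in tori. Their conjugacy classes have rank one.

The tori of $g$ and $h$ are distinct, so $C_G(g)\cap C_G(h)$ is finite. Hence the orbit of $(g,h)$ under conjugation has rank two. The set $g^G\times h^G$ has rank two, so it contains only finitely many such orbits. It follows that the class $(gh)^G$ is algebraic over the classes $g^G$ and $h^G$.

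Let $M\supseteq M_0$ contain these two classes and be independent from $(g,h)$ over them and $M_0$. Each class has rank one as an imaginary, so $\dim(g,h/M)=2$. Each of $g,h,gh$ has rank at most one over $M$, so they are pairwise independent over $M$. By Lemma \ref{basic}.5, there is a subgroup $K$ of rank one such that $Kh\cap h^G$ is infinite.

The sets $(Kh)^x\cap h^G$ all have the same positive measure in $h^G$. Two of them have finite intersection unless the corresponding conjugates of $K$ are commensurable. So the torus commensurable with $K$ has finitely many conjugates, a contradiction.

For the second statement, groups of rank one are soluble-by-finite by Lemma \ref{basic}.2. In rank two, (a) or (b) of Lemma \ref{basic}.3 holds, and being soluble-by-finite is preserved under extensions.
\end{proof}

\section{Thin groups of rank three}\label{thinthree}

In this section we suppose that $G$ is thin of rank three, and we reach a contradiction. Subsection \ref{finding} produces many involutive automorphisms. Subsection \ref{plane} shows that they form an elliptic projective plane.

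\subsection{Finding involutions}\label{finding}

We regard $G$ as a normal subgroup of the group $\Ad$ of its definable automorphisms. Once $\alpha\in\Ad$ is named, the coset $G\alpha$ and the class $\alpha^G$ are definable sets. We write $C(\alpha)$ for $C_G(\alpha)$.

\begin{definition}
An element $\alpha\neq1$ of $\Ad$ is \textbf{toral} if $C(\alpha)$ is infinite. We then write $T_\alpha$ for the torus commensurable with $C(\alpha)$. An element $\alpha$ is \textbf{incident} with a torus $T$ if it normalises $T$ and $C_T(\alpha)$ is finite.
\end{definition}

For toral $\alpha$, incidence means that $\alpha$ normalises $T$ and $T\neq T_\alpha$. Anything which centralises or inverts $\alpha$ normalises $T_\alpha$. If $\alpha$ is incident with $T$ and $\gamma$ almost centralises $T$, then $\gamma\alpha$ is incident with $T$.

\begin{lemma}\label{weyl}
A toral element $\beta$ which is incident with some torus $T$ is an involution.
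\end{lemma}
\begin{proof}
Name $\beta$ and $T$. The map $\phi(t)=t^{-1}t^\beta$ is finite-to-one on $T$, and $\phi(t)\phi(t^{-1})\in T'$. Centralisers in $T$ have finite index, so we can choose distinct $t_1,t_2,\ldots\in T$ such that the groups $\langle t_k,t_k^\beta\rangle$ commute with each other. We may assume that $\phi(t_k)\phi(t_k^{-1})$ is constant. Then $\phi(t)\phi(t^{-1})=1$ whenever $t$ is a product of $|T'|$ distinct $t_k$. So there are infinitely many $y$ with $y,y^{-1}\in\phi(T)$.

We have $\beta^t=\beta\phi(t)^{-1}$ and $(\beta^{-1})^t=\phi(t)\beta^{-1}$. Therefore the set
\[Y=\{y\in G:\ \beta y\in\beta^G\text{ and }\beta^{-1}y\in(\beta^{-1})^G\}\]
meets $T$ in an infinite set. It is invariant under conjugation by $C(\beta)$, and $T$ has infinitely many $C(\beta)$-conjugates. So $Y$ has rank two. Conjugating by a generic element, we obtain independent generics $\beta_0,\beta_1$ of $\beta^G$ with $\beta_0^{-2}\beta_1\in(\beta^{-1})^G$.

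Suppose that $\beta^2\neq1$. Then $C(\beta)$ has finite index in $C(\beta^2)$, so $\beta_0^{-2}$ has rank two. The elements $a=\beta^2\beta_0^{-2}$ and $b=\beta_1\beta^{-1}$ of $G$ are independent of rank two, and $ab$ has rank at most two. So $a,b,ab$ are pairwise independent. Lemma \ref{basic}.5 gives a subgroup of rank two, contradicting thinness.
\end{proof}

A \textbf{line} is a coset $Tg$ of a torus. Two distinct points lie on at most one line, and the lines through a point form a family of rank two. The group $G\times G$ acts on $G$ by $(a,b)x=axb^{-1}$, and it permutes the lines.

\begin{theorem}\label{meet}
If $T_1,T_2$ are tori with $\dim(T_1,T_2)=4$, then some involution of $\Ad$ is incident with both.
\end{theorem}
\begin{proof}
\emph{Step 1: a commutator.} Choose $h_1\in T_1$ generic over $T_1,T_2$. By Theorem \ref{sample}, there is $h_2\in T_2$, generic over $h_1,T_2$, such that $t=h_2h_1^{-1}$ is toral. Choose $g\in C(t)\cap T_t$ generic over $h_1,h_2$. Then $g$ is toral, and $[g,h_1]=[g,h_2]$. Call this element $c$. As $\dim(g,h_1,h_2)=7$ and $\dim(t/g)\leq1$, each pair $(g,h_k)$ is generic in $G^2$.

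Let $h=h_k$. Given $h$ and $c$, the solutions $g$ of $[g,h]=c$ form the coset $C(h)g$. Given $g$ and $c$, the solutions $h$ form the coset $C(g)h$. In particular $\dim(c)\geq2$.

We claim that $\dim(g/c)\leq2$. Otherwise $g$ and $c$ are independent. Since $gc=g^h$ lies in $g^G$, the elements $g,c,gc$ are then pairwise independent of rank two over the class $g^G$. This contradicts Lemma \ref{basic}.5. Symmetrically, $\dim(h/c)\leq2$. As $\dim(g,h/c)\geq3$, we get
\[\dim(g/c)=\dim(h/c)=2,\qquad \dim(g,h/c)=3.\]

Let $\ell_k=T_kg$. This line is algebraic over $h_k,c$, since $C(h_k)g$ meets finitely many cosets of $T_k$. Also $h_k$ is algebraic over $\ell_k,g,c$, since it lies in the finite set $T_k\cap C(g)h_k$. Choose $M\supseteq M_0\cup\{c\}$ independent from $g,h_1,h_2$ over $M_0\cup\{c\}$. Then
\begin{equation}\label{flag}
\dim(g/M)=\dim(\ell_k/M)=2,\qquad \dim(g/M\ell_k)=\dim(\ell_k/Mg)=1.
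\end{equation}
For the rest of the proof we work over $M$, and $p=\tp(g/M)$.

\emph{Step 2: $\St(p)$ contains an element of rank at least three.} Let $g'$ realise $\tp(g/\ell_1)$ independently from $g$ over $\ell_1$. The pair $(g,g')$ determines $\ell_1$, so it has rank four. By the independence theorem, there are independent $g_0,g_1,g_2$ such that $(g_0,g_1)$, $(g_0,g_2)$ and $(g_1,g_2)$ all have the type of $(g,g')$. Let $m_1,m_2,m_3$ be the lines through these three pairs. They are distinct, since $\dim(g_0,g_1,g_2)=6$. Put $w=(m_1,m_2)$, so that $\dim(w)=4$.

Let $z$ realise $\tp(g_1/m_3)$ independently from $g_0,g_1,g_2$ over $m_3$. The points $g_0,g_1,g_2$ are definable from $w,m_3$, so $\dim(z,m_3/w)=3$. By (\ref{flag}), $\dim(z)=2$ and $\dim(m_3/z)=1$. Hence
\[\dim(z/w)=2,\qquad \dim(m_3/w,z)=1.\]

Let $\Pi(w)$ be the set of points which lie on infinitely many lines meeting $m_1$ and $m_2$ in distinct points. Such lines form a family of rank at most two, so $\dim\Pi(w)\leq2$. We have just seen that $z\in\Pi(w)$.

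Take $\gamma\in G\times G$ generic over $w,z$, and put $w^*=\gamma w$ and $z^*=\gamma z$. A pair of intersecting lines has rank at most $3+2+2=7$, while $\dim(\gamma,w^*)=10$. So $\dim(\gamma/w^*)\geq3$. Since $z^*\in\Pi(w^*)$, we have
\[\dim(z^*/w^*)\leq2=\dim(z^*/w^*,\gamma).\]
So $z^*$ and $\gamma$ are independent over $w^*$.

Let $\gamma'$ realise $\tp(\gamma/w^*,z^*)$ independently from $\gamma$ over $w^*,z^*$. Then $z^*$ is independent from $(\gamma,\gamma')$ over $w^*$. So $\dim(z/\gamma,\gamma')=2$, and $z$ is independent from $\delta=\gamma'^{-1}\gamma$. Also $\delta z=\gamma'^{-1}z^*$ realises $p$. Thus $\delta\in\St(p)$, and $\dim(\delta)\geq\dim(\gamma/\gamma',w^*,z^*)\geq3$.

\emph{Step 3: the automorphism.} Let $K\leq G\times G$ be given by Fact \ref{facts}.3, so $\dim K\geq3$. Put $Y=Kg$. There is a generic $\kappa\in K$, independent from $g$, with $\kappa g\models p$. As $\kappa g$ is generic in $Y$ over $g$, we have $\dim Y\leq2$.

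By thinness, one projection of $K$ is onto $G$. The intersection of $K$ with that factor is normal in $G$, and it is proper because $Y\neq G$. So it is trivial. Hence the other projection is injective, and thus onto. Repeating the argument for it, we find that $K=\{(a,a^\alpha):a\in G\}$ for an $M$-definable automorphism $\alpha$.

Let $\beta=\alpha g^{-1}$, which is non-trivial as $g\notin M$. Then $Yg^{-1}=\{a(a^\beta)^{-1}:a\in G\}$ has rank $3-\dim C(\beta)$. So $\beta$ is toral and $\dim Y=2$. Now $\kappa g$ has rank two both over $M$ and over $M,Y$, and it determines $Y$. Hence $Y$ is definable over $M$. By (\ref{flag}), each $\ell_k\cap Y$ is infinite.

The lines meeting $Y$ in an infinite set form a $K$-invariant family of rank at most two, since each is determined by any two of its points in $Y$. So $\ell_k$ has infinite stabiliser in $K$. That is, $aT_k(a^\beta)^{-1}=T_k$ for infinitely many $a$. For such $a$, both $a$ and $a^\beta$ normalise $T_k$. Therefore $T_k^\beta$ is commensurable with $T_k$, and so equal to it. Finally, $T_\beta$ is definable over $M,g$, whereas $T_k$ is not, by (\ref{flag}). So $\beta$ is incident with $T_1$ and $T_2$. It is an involution by Lemma \ref{weyl}.
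\end{proof}

\subsection{The plane of involutions}\label{plane}

Let $I$ be the set of all involutions of $\Ad$. We write $L(T)$ for the set of involutions incident with $T$, and $P(i)$ for the set of tori incident with $i$.

\begin{lemma}\label{inv}
Let $i,j\in I$.
\begin{enumerate}
\item $i$ is toral. If $j'\in j^G$ is generic over $i$, then $ij'$ is toral.
\item If $ij$ is toral and $T_i\neq T_j$, then $i,j\in L(T_{ij})$.
\item If $i,j\in L(T)$, then $ij$ almost centralises $T$. So two distinct involutions are incident with at most one common torus.
\item $I$ is a finite union of $G$-classes, and every $L(T)$ and $P(i)$ has rank one.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take independent generics $i'\in i^G$ and $j'\in j^G$, and let $x=i'j'\neq1$. If also $x=i''j''$ with $i''\in i^G$ and $j''\in j^G$, then $i'$ and $i''$ both invert $x$, so $i''i'\in C(x)$. Hence
\[\dim i^G+\dim j^G\leq 3+\dim C(x)\leq4.\]
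Taking $i=j$ shows that involutions are toral. The left side is then $4$, so $x$ is toral. The stated form follows by conjugation.

(2) Both $i$ and $j$ invert $ij$, so they normalise $T_{ij}$. If one of them almost centralised it, so would the other, giving $T_i=T_j$.

(3) The elements $t^{-1}t^i$ are inverted by $i$, and their images form a subgroup of finite index in $T/T'$. The same holds for $j$. So $t^{-1}t^{ij}\in T'$ for infinitely many $t$, and $C_T(ij)$ is infinite.

(4) By (1) and (2), $P(i)$ is non-empty. It is invariant under $C(i)$, and so infinite. Let $Q(i)$ be the set of pairs of distinct tori incident with a common $G$-conjugate of $i$. By (3), $Q(i)$ has rank four, and non-conjugate involutions give disjoint sets.

By Theorem \ref{meet} and compactness, there is a definable family $I_0\subseteq I$ such that, outside a set of rank less than four, every pair of tori is incident with a common member of $I_0$. So each $i\in I$ is conjugate to a member of $I_0$. The sets $Q(i)$ for $i\in I_0$ are uniformly definable, so there are finitely many classes.

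Every $L(T)$ is non-empty by Theorem \ref{meet} and conjugation, and its $T$-orbits are infinite. If $i\in L(T)$, then $L(T)\cap i^G\subseteq iN_G(T)$. So $\dim L(T)=1$. Counting incident pairs gives $\dim P(i)=1$.
\end{proof}

\begin{lemma}\label{small}
If $i\in L(T)$, there is an infinite definable subgroup $Z\leq T$ with $Zi\subseteq i^G$.
\end{lemma}
\begin{proof}
Elements of $C_T(i)$ normalise $T_i\neq T$. So $C_T(i)$ has exponent at most two, by Lemma \ref{weyl}. Let $R=\{t^{-1}t^i:t\in C_T(T')\}$. This is an infinite set of elements inverted by $i$, and commutators are central in $C_T(T')$. For $s,t\in R$ we have $[s,t]^i=[s^{-1},t^{-1}]=[s,t]$. Hence $[s^2,t]=[s,t]^2=1$.

If $s,t\in R$ and $s^2=t^2$, then $(st^{-1})^i=s^{-1}t=st^{-1}$. So squaring is finite-to-one on $R$, and the squares of elements of $R$ form an infinite commuting set. The centre $A$ of its centraliser in $T$ is infinite, definable, abelian and $i$-invariant. Take $Z=\{a^{-1}a^i:a\in A\}$, noting that $a^{-1}a^ii=i^a$.
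\end{proof}

So far we only control generic pairs of involutions. The measure now gives us control over all of them.

\begin{prop}\label{alltoral}
For all $i,j\in I$, every non-trivial element of the coset $Gij$ is toral.
\end{prop}
\begin{proof}
Suppose that $y\in Gij$ has finite centraliser, so that $y^G$ has positive measure in $Gij$. Choose $T\in P(i)$ and $Z$ as in Lemma \ref{small}, and name all of these. Take independent generics $x\in G$ and $j'\in j^G$, and put $g=i^xj'$.

By Lemma \ref{inv}, $g$ is toral and $i^x,j'\in L(T_g)$. As $j'\notin L(T^x)$, we have $T_g\neq T^x$. So $i^x$ is the only involution incident with both tori. Therefore
\[\dim(g/T^x)=\dim(i^x,j'/T^x)=1+2=3.\]
Since $Z^x$ is interalgebraic with $T^x$, we have $\dim(Z^x,g)=5$. Translate by $(ij)^{-1}$ and apply Theorem \ref{sample}. It shows that $Z^xg\cap y^G$ is infinite.

Choose $z\in Z^x$, generic over $x,j'$, with $zg\in y^G$. Then $zi^x$ is an involution and $j'$ is generic over it. So $zg=(zi^x)j'$ is toral by Lemma \ref{inv}.1, a contradiction.
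\end{proof}

We write $i\perp j$ if $i$ and $j$ are distinct commuting involutions, and $k^\perp=\{i\in I:i\perp k\}$.

\begin{prop}\label{bij}
The map $k\mapsto T_k$ is a bijection from $I$ onto the set of tori, and $L(T_k)=k^\perp$. There are at most two $G$-classes of involutions.
\end{prop}
\begin{proof}
Let $m\in L(T_k)$. Then $km$ is incident with $T_k$, and it is toral by Proposition \ref{alltoral}. So it is an involution, and $m\perp k$. In particular $k\in L(T_m)$. If $T_k=T_{k'}$, then $k,k'\in L(T_m)$. So $kk'$ almost centralises the distinct tori $T_k$ and $T_m$, and $k=k'$. This proves injectivity. If $m\perp k$, then $m$ normalises $T_k\neq T_m$. Hence $L(T_k)=k^\perp$.

For surjectivity, we estimate $\mu(P(i))$ in two ways. Conjugating, assume that $i$ is generic in $I$. Let $T^*$ be a conjugate of $T_i$ which is generic over $i$. If $T\in P(i)$ is not algebraic over $i,T^*$, then $\dim(T,T^*)=4$. So $T$ is incident with a unique $f(T)\in L(T^*)$. Since $i\notin L(T^*)$, the involutions $i$ and $f(T)$ determine $T$. Thus $f$ is a definable injection of a cofinite subset of $P(i)$ into $L(T^*)$, and
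\[\mu(P(i))\leq\mu(L(T^*))=\mu(L(T_i)).\]
On the other hand, $m\mapsto T_m$ injects $L(T_i)$ into $P(i)$. The complement of its image therefore has measure zero, and so is finite. Every torus lies in some $P(i)$, together with infinitely many of its conjugates. Hence every torus is of the form $T_m$.

Finally, Proposition \ref{alltoral} with $i=j$ shows that the tori cover $G$. By Lemma \ref{weyl}, all elements of $N_G(T)\setminus T$ lie in $L(T)$. By Lemma \ref{inv}.3, $[N_G(T):T]\leq2$. Summing over the classes of tori, Lemma \ref{tori}.4 gives
\[\sum_T\frac1{[N_G(T):T]}=1.\]
So there are at most two classes of tori, and hence of involutions.
\end{proof}

We need the elliptic case of the main theorem of \cite{Bachmann}, which goes back to Baer \cite{Baer}.

\begin{fact}\label{bach}
Let $I$ be the non-empty set of all involutions of a group. Suppose that:
\begin{enumerate}
\item each $k^\perp$ is infinite;
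\item any two distinct involutions lie in $k^\perp$ for exactly one $k$;
\item the product of any three elements of $k^\perp$ is an involution.
\end{enumerate}
Then $(I,\perp)$ is isomorphic to the projective plane over a field $F$ of characteristic different from two, with the orthogonality relation of an anisotropic symmetric bilinear form on $F^3$.
\end{fact}

\begin{theorem}\label{nothin}
Every simple group of rank three has a definable subgroup of rank two.
\end{theorem}
\begin{proof}
Suppose that $G$ is thin. Condition (1) of Fact \ref{bach} holds as $k^\perp=L(T_k)$. Condition (2) follows from Propositions \ref{alltoral} and \ref{bij} and Lemma \ref{inv}.

For (3), let $i,j,l\in k^\perp$. By Lemma \ref{inv}.3, $ijl$ is incident with $T_k$. Two of $i,j,l$ are $G$-conjugate, so $ijl\in Gm$ for one of the involutions $m=l$, $i$ or $iji$. Any involution $m$ is a product of two, namely $m=m'(m'm)$ with $m'\perp m$. So $ijl$ is toral by Proposition \ref{alltoral}, and it is an involution by Lemma \ref{weyl}.

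The plane given by Fact \ref{bach} is definable, and hence so is its coordinate field $F$. An anisotropic ternary form over $F$ yields a quaternion division algebra over $F$, which is definable. This contradicts Fact \ref{facts}.4.
\end{proof}

\section{The classification}\label{class}

Now let $G$ be simple of rank three, and take a definable subgroup of rank two. Its commensurator $B$ is proper by Fact \ref{facts}.1. So $B$ has rank two and is its own commensurator. The group $G$ acts faithfully on $X=G/B$, which has rank one. Distinct point stabilisers $G_x,G_y$ are not commensurable, so $G_{xy}$ has rank one. In Subsection \ref{stabs} we show that three-point stabilisers are finite. In Subsection \ref{recog} we identify $X$ with a projective line.

\subsection{Point stabilisers}\label{stabs}

\begin{lemma}\label{comm}
For $x\neq y$, the commensurator of $G_{xy}$ has rank one.
\end{lemma}
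\begin{proof}
The commensurator permutes the set of $z$ with $G_{xyz}$ infinite, so it is enough to show that this set is finite. Suppose it is not. The group $G_x$ has finitely many orbits on $X$, so infinitely many such $z$ lie in one of them. For each of these, $G_{xz}$ is commensurable with $G_{xy}$. Hence the commensurator meets $G_x$ in rank two. The same holds for $G_y$, so the commensurator is $G$. This contradicts Fact \ref{facts}.1.
\end{proof}

\begin{lemma}\label{unip}
There are definable subgroups $U_x\trianglelefteq G_x$ of rank one with $U_{gx}=gU_xg^{-1}$ and $U_x=\aC_{G_x}(U_x)$. For $y\neq x$, the group $U_x\cap G_y$ is finite, and only finitely many elements of $U_x$ almost centralise $G_{xy}$.
\end{lemma}
\begin{proof}
By Lemma \ref{comm}, $\FC(G_x)$ has infinite index in $G_x$. So Lemma \ref{basic}.3 and Theorem \ref{ranktwo} give a subgroup $V\leq G_x$ of rank one whose normaliser has finite index in $G_x$. Put $U_x=\aC_{G_x}(V)$.

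Suppose that an infinite subgroup of $V$ almost centralises $G_{xy}$. By Lemma \ref{comm}, $V$ is then commensurable with $G_{xy}$. So the normaliser of $V$ commensurates $G_{xy}$, which is impossible. By symmetry, $U_x\cap G_y$ is finite. As $U_x\supseteq\FC(V)$, it has rank one and is commensurable with $V$.

Let $V_1$ be another choice for $V$, and suppose that $V\cap V_1$ is finite. Then suitable finite index subgroups of $V$ and $V_1$ have finitely many commutators. So $V_1\cap U_x$ is infinite, a contradiction. Hence $U_x$ does not depend on $V$, and the lemma follows.
\end{proof}

\begin{lemma}\label{double}
For $x\neq z$, every double coset $D=U_xyU_x$ meets $U_z$ in a finite set.
\end{lemma}
\begin{proof}
Suppose not, and name $D$, $x$ and $z$. Take independent generics $y_1,y_2\in U_z\cap D$ and $a,a'\in U_x$. Put $v=y_1^{-1}y_2$, $g=ay_1$ and $b=va'$. Since $U_x\cap U_z$ is finite, $g$ and $b$ are independent of rank two. As $gb\in D$ and $\dim D\leq2$, the elements $g,b,gb$ are pairwise independent.

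Lemma \ref{basic}.5 gives a subgroup $K$ of rank two with $Kb$ definable over $M_0$. Varying $v$ over $a'$ shows that $K\cap U_z$ is infinite. Varying $a'$ over $v$ shows that $K\cap U_{z'}$ is infinite, where $z'=vx\neq z$.

The group $G_{zz'}$ normalises $U_z$ and $U_{z'}$. So for $t\in G_{zz'}$, the intersection $K\cap K^t$ meets both of them in infinite subgroups, and has rank two. Thus the commensurator of $K$ contains $G_{zz'}$, and so it meets both $G_z$ and $G_{z'}$ in rank two. It is then all of $G$, contradicting Fact \ref{facts}.1.
\end{proof}

\begin{prop}\label{three}
The stabiliser of three distinct points of $X$ is finite.
\end{prop}
\begin{proof}
Suppose that $T=G_{x_0x_1x_2}$ is infinite. Name the three points and write $U_k$ for $U_{x_k}$. Let $B^\circ$ be the preimage of $\FC(G_{x_1}/U_1)$, which has finite index in $G_{x_1}$.

For $k=0,2$, the set $U_kB^\circ$ has positive measure in $G$. It is invariant under left multiplication by $K_k=U_k(G_{x_k}\cap B^\circ)$, which has finite index in $G_{x_k}$. The set $K_0K_2$ has rank three, so it contains a generic element of $G$. By Theorem \ref{mix},
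\[\nu(U_0B^\circ\cap U_2B^\circ)=\nu(U_0B^\circ)\,\nu(U_2B^\circ)>0.\]
So $U_2\cap U_0B^\circ$ is infinite. By Lemma \ref{unip}, it has an element $u_0b$, with $u_0\in U_0$ and $b\in B^\circ$, whose centraliser in $T$ is finite. A finite index subgroup of $T$ centralises $b$ modulo $U_1$. Conjugating by it, we see that $U_2\cap U_0bU_1$ is infinite.

Name $b$, and take independent generics $u=abc$ and $u'=a'bc'$ of this set, with $a,a'\in U_0$ and $c,c'\in U_1$. Let $x_3=b^{-1}x_0\neq x_1$, so that $U_0^b=U_{x_3}$. The groups $U_x$ have pairwise finite intersections. Hence each of $a$ and $c$ is interalgebraic with $u$, and likewise for $u'$. So $\dim(c,c')=2$, and $y=(a^{-1}a')^b$ is generic in $U_{x_3}$.

Now $v=u^{-1}u'$ equals $c^{-1}yc'$. By Lemma \ref{double}, $y$ is algebraic over $v$. As $y\notin G_{x_1}$, the group $U_1\cap U_1^y$ is finite, and so $c,c'$ are algebraic over $v$ and $y$. Thus $\dim(v)\geq2$, which is impossible since $v\in U_2$.
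\end{proof}

\subsection{Recognising \texorpdfstring{$\PSL$}{PSL2}}\label{recog}

Fix distinct points $\infty,0\in X$, and put $U=U_\infty$ and $H=G_{\infty0}$.

\begin{lemma}\label{field}
There is a definable field $F$ and an identification of $X$ with $F\cup\{\infty\}$ under which $U$ is the group of translations and $H$ is a subgroup of finite index in $F^\times$.
\end{lemma}
\begin{proof}
Suppose that $u\in U$ almost centralises $H$. Then it almost centralises $G_\infty$. So for every $y\neq\infty$, an infinite subgroup of $G_{\infty y}$ fixes $uy$. By Proposition \ref{three}, $uy=y$ for all $y$, and $u=1$. It follows that a finite subgroup of $U$ normalised by an infinite subgroup of $H$ is trivial. In particular, $U$ is abelian and $U\cap G_y=1$ for all $y\neq\infty$. Since $U=\aC_{G_\infty}(U)$, the group $H$ acts faithfully on $U$.

Write $U$ additively, and let $F$ be the ring of endomorphisms generated by $H_0=\FC(H)$. Each $r\in F$ is definable and commutes with a finite index subgroup of $H$. So its kernel and its image are each trivial or infinite, and they cannot both be infinite. Thus every $r\neq0$ is injective. Its image has measure one, so it is bijective.

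Fix $u\neq0$ in $U$. By Fact \ref{facts}.2, the infinite orbit of $u$ under $H_0$ generates, in boundedly many steps, a definable subgroup $Fu$ of finite index. Some $t\neq1$ in $H_0$ acts trivially on $U/Fu$, and then $U=(t-1)U\subseteq Fu$. So $r\mapsto ru$ is a bijection $F\to U$, and $F$ is a definable division ring. It is a field by Fact \ref{facts}.4.

The finite group $H/H_0$ acts on $F$ by field automorphisms. The fixed field is infinite and $\dim F=1$, so the action is trivial. Hence $H\leq F^\times$.

The group $U$ has finitely many orbits on $X\setminus\{\infty\}$, and all are regular. Let $H_1$ be the finite index subgroup of $H$ preserving each of them, and let $1\neq t\in H_1$. On each orbit, $t$ acts as an affine map with a unique fixed point, which must be fixed by $H_1$. By Proposition \ref{three}, that point is $0$. So there is only one orbit.
\end{proof}

\begin{theorem}\label{main}
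Let $\Gamma$ be a group definable in an $MS$-measurable structure.
\begin{enumerate}
\item If $SU(\Gamma)\leq 2$, then $\Gamma$ is soluble-by-finite.
\item If $\Gamma$ is infinite, non-abelian and definably simple, and $SU(\Gamma)\leq 3$, then $\Gamma$ is definably isomorphic to $\PSL(F)$ for a definable field $F$ of $SU$-rank one.
\item If $SU(\Gamma)=3$ and $\Gamma$ is not soluble-by-finite, then the quotient of $\Gamma$ by a finite normal subgroup has such a $\PSL(F)$ as a normal subgroup of finite index.
\end{enumerate}
\end{theorem}
\begin{proof}
We may pass to the monster model. Part (1) is Theorem \ref{ranktwo}. Part (3) follows from (1), (2) and Lemma \ref{basic}.3.

For (2), let $G=\Gamma$. By Theorems \ref{ranktwo} and \ref{nothin}, we are in the setting of this section. By Lemma \ref{field}, $G$ is $2$-transitive on $X$. Take $w\in G$ exchanging $0$ and $\infty$, so that $G\setminus G_\infty=UHwU$. As $w^2\in H$ and $H$ is abelian, conjugation by $w$ is an automorphism $\sigma$ of $H$ with $\sigma^2=1$. Either $\sigma$ has infinitely many fixed points, or it inverts the infinite subgroup $\{a^{-1}\sigma(a):a\in H\}$. Since $w(az)=\sigma(a)w(z)$, there is $\epsilon=\pm1$ with
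\[w(z)=c(z)z^\epsilon\qquad(z\in F^\times),\]
where $c$ is constant on the cosets of a finite index subgroup of $F^\times$.

Suppose that $\epsilon=1$. Outside a finite set, each element of $wUw^{-1}=U_0$ agrees piecewise with finitely many affine maps, whose slopes lie in a fixed finite set. An element of $UhwU$ agrees piecewise with affine maps of slopes $hc(z)$. So $U_0$ meets $UhwU$ for only finitely many $h\in H$. This contradicts Lemma \ref{double}.

Hence $\epsilon=-1$. The element $g:z\mapsto w(w(z)+1)$ does not fix $\infty$, so $g=b_1wb_2$ with $b_1,b_2$ affine. Let $c_0$ be any value of $c$. It is taken infinitely often, so there are values $c_1,c_2$ of $c$ such that
\[\frac{c_1}{c_0/z+1}=g(z)=b_1\Big(\frac{c_2}{b_2(z)}\Big)\]
for infinitely many $z$. The two M\"obius maps are therefore equal. Comparing their poles gives $c_0=-b_2^{-1}(0)$, so $c$ is constant.

Thus $w$ is a M\"obius map and $G\leq\mathrm{PGL}_2(F)$. The subgroups $U$ and $wUw^{-1}$ generate $\PSL(F)$, which is definable and normal. So $G=\PSL(F)$.
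\end{proof}

Our arguments do not reach simple groups of higher rank. Theorems \ref{mix} and \ref{sample} hold in every rank, but the planes of Theorem \ref{meet} are special to rank three. A natural next case is that of a simple $MS$-measurable group acting transitively on a set of rank one. We expect that such a group has rank three, in which case Theorem \ref{main} would identify it.

\section{Appendix: Proving the basic properties}\label{appendix}

We give here the proofs postponed from Subsection \ref{tools}.

\begin{proof}[Proof of Lemma \ref{basic}]
(1) Suppose that all non-trivial elements have finite centraliser. Then $\Gamma$ is periodic, and the class of $g\neq1$ has measure $1/|C_\Gamma(g)|$. So there are finitely many classes, and these measures sum to one.

If $i$ were an involution, multiplication would be finite-to-one on pairs of distinct conjugates of $i$, as in Lemma \ref{inv}.1. This gives $2\mathrm d(\Gamma)\leq\mathrm d(\Gamma)$, which is absurd. So all centralisers of non-trivial elements have odd order, and no $g\neq1$ is conjugate to $g^{-1}$. Pairing the class of $g$ with that of $g^{-1}$, we write $1$ as twice a rational number with odd denominator, a contradiction.

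(2) The conjugacy classes of $\FC(\Gamma)$ have bounded size, so its derived subgroup is finite by a theorem of B.\,H.~Neumann \cite{Neumann}. Suppose that $\dim\Gamma=1$ and $\FC(\Gamma)$ is finite. By (1), some non-trivial element of $\Gamma/\FC(\Gamma)$ has infinite centraliser, and so a finite class. Its preimages have finite classes in $\Gamma$, a contradiction.

(3) Suppose that (a) and (b) fail. Passing to the quotient, assume that $\FC(\Gamma)=1$. By Fact \ref{facts}.2, for each $g\neq1$ some finite power of $g^\Gamma\cup(g^{-1})^\Gamma\cup\{1\}$ contains an infinite definable normal subgroup, which has finite index. By compactness, there is $m$ such that the $m$-th power has measure at least $1/m$ for all $g\neq1$.

So non-trivial definable normal subgroups have index at most $m$, and there is a least one, $S$. It is non-abelian, as $\FC(\Gamma)=1$. A non-trivial definable normal subgroup of $S$ is infinite for the same reason, and so has finite index. It contains a normal subgroup of $\Gamma$ of finite index, and hence equals $S$.

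(4) Let $Y\subseteq\Gamma$ be an infinite definable set of least dimension $e$. By Fact \ref{facts}.2, $\Gamma$ is a product of finitely many conjugates of $Y$ and $Y^{-1}$. Let $M_0$ contain their parameters. An element of one of these sets has dimension $0$ or $e$ over any $A\supseteq M_0$, and correspondingly rank $0$ or $1$. By additivity, $\mathrm d=e\dim$ for tuples $\bar y$ of such elements. Any $a$ as in the statement is definable over $M_0$ and some such $\bar y$. Then
\[\mathrm d(a/A)=\mathrm d(\bar y/A)-\mathrm d(\bar y/Aa)=e\dim(a/A).\]

(5) Work over $M$. The elements $a,b,ab$ have the same rank. Let $p=\tp(a)$, and let $\Gamma$ act on itself on the right. Let $b'$ realise $\tp(b/ab)$ independently from $(a,b)$ over the product $ab$. Then $b'$ is independent from $(a,b)$. So $\gamma=bb'^{-1}$ is independent from $a$, and $a\gamma=(ab)b'^{-1}$ realises $p$. Thus $\gamma\in\St(p)$, and $\dim(\gamma)\geq\dim(b)$.

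Every element of $\St(p)$ has rank at most $\dim(a)$. So the group $K$ of Fact \ref{facts}.3 has rank $\dim(b)$. The coset $Kb=Kb'$ is definable over each of the independent elements $b$ and $b'$. Hence it is algebraic over $M$, and so definable over $M$.
\end{proof}

\end{document}
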